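\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cvd}{\textsc{Cograph Vertex Deletion}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A $13/4$-Approximation Algorithm for Cograph Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{cograph} is a graph with no induced path on four vertices. In \cvd{} we are given a vertex-weighted graph and must delete a set of vertices of minimum weight so that a cograph remains. The problem is a special case of \textsc{$4$-Hitting Set}, and to our knowledge no approximation ratio better than the resulting factor $4$ was known, even for unit weights. We give a deterministic polynomial time $13/4$-approximation algorithm for arbitrary weights. The analysis also yields a linear program of polynomial size whose integrality gap is at most $13/4$, whereas the standard relaxation has gap $4$.
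\end{abstract}

\section{Introduction}

Throughout this paper a \emph{$P_4$} of a graph $G$ is a set of four vertices that induces a path. Graphs without a $P_4$ are called \emph{cographs}. They are exactly the graphs that can be built from single vertices by disjoint union and complementation~\cite{CLS81}, and this makes many hard problems easy on them. Deleting as few vertices as possible to reach a cograph is NP-hard~\cite{LY80}, and the problem has been studied in the context of parameterized algorithms~\cite{NG10} and preprocessing~\cite{JV24}. We study the approximability of its weighted version.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\cvd\\
\textbf{Input:} A graph $G$ and a weight function $w:V(G)\to\mathbb{Q}_{\ge 0}$.\\
\textbf{Output:} A set $S\subseteq V(G)$ of minimum weight such that $G-S$ is a cograph.
\end{minipage}}
\medskip

The task is to hit a family of sets of size four, so a $4$-approximation follows from the local ratio technique of Bar-Yehuda and Even~\cite{BE85} or from rounding the standard linear program. In the other direction, the problem is at least as hard to approximate as \textsc{Vertex Cover}.\footnote{Attach to each vertex of a \textsc{Vertex Cover} instance a pendant vertex of the same weight. The middle edge of every $P_4$ is an original edge, and every original edge forms a $P_4$ with its two pendant vertices. A deleted pendant vertex can be replaced by its neighbor.} Hence no constant ratio below $2$ is possible under the Unique Games Conjecture (UGC)~\cite{KR08}; a recent preprint~\cite{OAI26} obtains this hardness of \textsc{Vertex Cover} from $\mathrm{P}\ne\mathrm{NP}$ alone.

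Whether the trivial factor can be beaten depends on the pattern that is to be hit. Guruswami and Lee~\cite{GL17} proved that, under the UGC, hitting all copies of a $2$-connected graph $H$ is hard to approximate within any constant below $|V(H)|$. On the positive side, Lokshtanov, Misra, Mukherjee, Panolan, Philip and Saurabh~\cite{LMMPPS} gave a $2$-approximation for hitting the directed triangles of a tournament. For induced paths on three vertices, that is, for \textsc{Cluster Vertex Deletion}, Fiorini, Joret and Schaudt~\cite{FJS20} reached the ratio $9/4$ and Aprile, Drescher, Fiorini and Huynh~\cite{ADFH23} reached $2$. \textsc{Split Vertex Deletion} has a $(2+\varepsilon)$-approximation~\cite{LMPPS20}. For four-vertex paths that need \emph{not} be induced, Camby et al.~\cite{CCCFJ14} gave a $3$-approximation, and Br\"ustle et al.~\cite{BEHKM21} obtained the ratio $|V(H)|-1/2$ for hitting the subgraphs isomorphic to $H$, for a family of graphs $H$ with a cut vertex. These algorithms do not apply to induced paths, because a cograph can contain arbitrarily large cliques and bicliques. For induced $P_4$'s, Jansen and Verhaegh~\cite{JV24} proved an integrality gap below $3$ in the special case where all $P_4$'s pass through a single vertex that may not be deleted. For \cvd{} itself we know of no earlier ratio below $4$. We show that the trivial factor is not optimal.

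\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given a graph $G$ and a weight function $w:V(G)\to\mathbb{Q}_{\ge0}$, outputs a set $S$ such that $G-S$ is a cograph and $w(S)$ is at most $13/4$ times the minimum weight of such a set.
\end{theorem}

The guarantee also holds relative to an explicit linear program (Theorem~\ref{thm:lp}). We do not determine the best possible ratio, which now lies between $2$ and $13/4$.

\paragraph{Our Methods.}
Our charging argument resembles the dichotomy behind the tournament algorithm of Lokshtanov et al.~\cite{LMMPPS}. If an optimal solution contains a large share of the vertices, then all vertices can be charged uniformly. Otherwise a random vertex is likely to lie outside that solution and can serve as a \emph{pivot}. The obstructions through the pivot are then charged with the pivot left out, and once they are gone the instance splits along the neighborhoods of the pivot. Their algorithm branches over both cases, which is affordable because the split is balanced.

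For cographs the split can be very unbalanced, for example in sparse graphs, so we cannot afford to branch. However, a similar dichotomy holds inside a single $P_4$. Either the solution contains many of its four vertices, or one of them lies outside the solution and is a valid pivot. We add up the charges for the two cases, and the sum is justified whichever case holds. This raises the factor from the $3$ of a correctly guessed pivot to $13/4$, but removes the guess. When no such charge is left, any $P_4$ with a suitable minimality property can be used as a pivot to split the graph into layers, and the layers give a partition of the graph into a few cographs.

We use several ideas from earlier work. A partition into few obstruction-free sets helps in rounding the linear program, by an argument of Krivelevich~\cite{Kri97}. Br\"ustle et al.~\cite{BEHKM21} combined this argument with local ratio steps on small weighted subgraphs, and our algorithm has the same outline. The notion of \emph{partners} is due to Chv\'atal~\cite{Chv87}, and the exceptional role of a vertex that sees only the middle of a $P_4$ is familiar from the work of Jamison and Olariu~\cite{JO95}. Our layers are the rounds of the standard procedure that grows a set into a module. They play the part that breadth-first layers play in distance-hereditary graphs~\cite{BM86}.

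\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple and undirected, and $\overline G$ is the complement of $G$. We write $abcd$ for a $P_4$ with edges $ab$, $bc$ and $cd$. The graphs $G$ and $\overline G$ have the same $P_4$'s: the path $abcd$ of $G$ is the path $cadb$ of $\overline G$. A \emph{solution} of $G$ is a vertex set that meets every $P_4$, and $\opt(G,w)$ is the minimum weight of a solution. For a function $f$ on $V(G)$ we write $f(X)=\sum_{v\in X}f(v)$ and $w\cdot f=\sum_v w(v)f(v)$. The indicator function of $X$ is $\one_X$.

A vertex $v\notin X$ is \emph{complete} to $X$ if it is adjacent to every vertex of $X$, and \emph{anticomplete} to $X$ if it is adjacent to none. Otherwise $v$ is \emph{mixed} on $X$. If $G[X]$ is connected and $v$ is mixed on $X$, then $G[X]$ has an edge with exactly one end adjacent to $v$. A \emph{net} is a triangle with a pendant vertex attached to each of its three vertices.

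A \emph{triple} is a set of three vertices. A vertex $v\notin t$ \emph{completes} the triple $t$ if $t\cup\{v\}$ is a $P_4$. Two distinct vertices are \emph{partners} if they complete a common triple. The \emph{nose} of a $P_4$ $Q=abcd$ is the set $Z(Q)$ of vertices outside $Q$ whose neighbors in $Q$ are exactly $b$ and $c$. Completing a triple, being partners and the set $Z(Q)$ all have the same meaning in $G$ and in $\overline G$.

A \emph{$k$-coloring} of $G$ is an assignment of colors from $\{1,\dots,k\}$ to the vertices under which no $P_4$ is monochromatic. In other words, every color class induces a cograph. Adjacent vertices may receive the same color.

\begin{lemma}\label{lem:basic}
Let $Q=abcd$ be a $P_4$ of $G$.
\begin{itemize}
\item[(i)] Let $M$ be a vertex set on which no vertex of $Q\setminus M$ is mixed. Then $|Q\cap M|\in\{0,1,4\}$. If $|Q\cap M|=1$, then every vertex of $M$ completes $Q\setminus M$.
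\item[(ii)] Every vertex that is mixed on $Q$ and is not in $Z(Q)$ completes one of the four triples contained in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
For every subset of $Q$ of size two or three, some other vertex of $Q$ is mixed on it. This gives the first part of (i). The second part holds because all vertices of $M$ have the same neighbors in $Q\setminus M$. For (ii), the following table lists all nonempty proper subsets of $Q$ other than $\{b,c\}$.
\begin{center}
\begin{tabular}{l|l}
neighbors of the vertex in $Q$ & triple that it completes\\\hline
$\{b\},\ \{d\},\ \{a,b\},\ \{a,d\}$ & $\{b,c,d\}$\\
$\{a\},\ \{c\},\ \{c,d\}$ & $\{a,b,c\}$\\
$\{a,c\},\ \{a,b,c\},\ \{a,b,d\}$ & $\{a,c,d\}$\\
$\{b,d\},\ \{b,c,d\},\ \{a,c,d\}$ & $\{a,b,d\}$
\end{tabular}
\end{center}
\end{proof}

A \emph{fractional solution} of $G$ is a function $x:V(G)\to\mathbb{Q}_{\ge0}$ with $x(Q)\ge1$ for every $P_4$ $Q$. The next lemma is an instance of the rounding argument of Krivelevich~\cite{Kri97}. We include the proof.

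\begin{lemma}\label{lem:kriv}
Given $(G,w)$ and a $4$-coloring of $G$, one can find in polynomial time a solution $S$ such that $w(S)\le 3\,w\cdot x$ for every fractional solution $x$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, the empty graph being trivial. If a vertex lies in no $P_4$, we discard it and recurse. Otherwise we compute a fractional solution $x$ that minimizes $w\cdot x$. If $x(v)\ge1/3$ for some $v$, we add $v$ to the solution obtained for $G-v$. The restriction of $x$ is a fractional solution of $G-v$, so the total weight is at most $w(v)+3(w\cdot x-w(v)x(v))\le 3\,w\cdot x$.

In the remaining case every vertex lies in a $P_4$ whose other three vertices have values below $1/3$, so $x$ is positive everywhere. Let $(z_Q)$ be an optimal solution of the dual program. By complementary slackness, $\sum_{Q\ni v}z_Q=w(v)$ for every $v$. Summing over $v$ gives $w(V(G))=4\sum_Qz_Q=4\,w\cdot x$. We delete everything except the heaviest color class, at a cost of at most $\frac34w(V(G))=3\,w\cdot x$.
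\end{proof}

\section{The Algorithm}\label{sec:algo}

We first describe the algorithm informally. Suppose that a vertex $p$ completes a triple $t$. If we knew that $p$ is outside an optimal solution, then that solution would meet $t$. We could lower the weights of the three vertices of $t$ by the same amount, and this step would be consistent with ratio $3$. In general we have no such knowledge. But suppose that all four vertices of a $P_4$ $Q$ complete $t$. A solution either contains all of $Q$, or leaves a pivot in $Q$ and therefore meets $t$. In the second case it still meets $Q$. So under the weight function $\one_Q+3\cdot\one_t$ every solution has weight at least $4$, while the total weight is $13$. We can subtract a multiple of this function from $w$, delete the vertices whose weight drops to zero, and remain consistent with ratio $13/4$.

\textbf{Phase 1} applies steps of this kind for as long as possible. We call the resulting graph \emph{reduced}.

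\textbf{Phase 2} rounds a linear program on the reduced graph. It relies on two structural facts: every reduced graph has an $8$-coloring, and a reduced graph in which no $P_4$ contains two pairs of partners has a $4$-coloring. Both are proved by growing layers around a pivot $P_4$. The linear program has a constraint for each $P_4$ with two pairs of partners, and these constraints ensure that the second fact applies to the subgraph induced by the vertices of small value.

We now give the details. A \emph{double link} of $G$ is a tuple $(Q,P_1,t_1,P_2,t_2)$, where $Q$ is a $P_4$, the sets $P_1\ne P_2$ are two-element subsets of $Q$, and for $i=1,2$ both vertices of $P_i$ complete the triple $t_i$. The triples may meet $Q$ and may be equal. Thus $G$ has a double link exactly if some $P_4$ contains two different pairs of partners. When we speak of a double link of an induced subgraph, the triples are also required to lie in that subgraph.

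\begin{lemma}\label{lem:link}
Let $(Q,P_1,t_1,P_2,t_2)$ be a double link and let $S$ be a solution. Put $h_i=1$ if $S$ meets $t_i$, and $h_i=0$ otherwise. Then $|S\cap Q|+h_1+h_2\ge3$.
\end{lemma}

\begin{proof}
If $h_i=0$, then $P_i\subseteq S$. So $|S\cap Q|\ge|P_1\cup P_2|\ge3$ if both $h_i$ are zero, and $|S\cap Q|\ge2$ if one of them is. In every case $|S\cap Q|\ge1$.
\end{proof}

Call a function $g:V(G)\to\mathbb{Z}_{\ge0}$ \emph{good} if
\[
1\le g(V(G))\le13\qquad\text{and}\qquad g(V(G))\le\tfrac{13}{4}\,\opt(G,g).
\]
Vertices outside the support of $g$ can be deleted for free. Hence $\opt(G,g)$ depends only on $g$ and the subgraph induced by its support, and can be computed in constant time. A graph is \emph{reduced} if it has no good function. Induced subgraphs and complements of reduced graphs are reduced.

\begin{lemma}\label{lem:reduced}
Let $G$ be a reduced graph.
\begin{itemize}
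\item[(i)] If a set of at most six vertices contains a $P_4$, then all $P_4$'s in this set have a common vertex. In particular, $G$ contains no induced net and no induced cycle of length five.
\item[(ii)] No triple is completed by all four vertices of a $P_4$.
\item[(iii)] If $(Q,P_1,t_1,P_2,t_2)$ is a double link, then no two vertices of $t_1$ are partners.
\item[(iv)] If $(Q,P_1,t_1,P_2,t_2)$ is a double link, then no triple is completed by both vertices of $P_1$ and by a vertex of $t_1$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails for a set $A$, then $\opt(G,\one_A)\ge2$ and $\one_A$ is good. A net and a five-cycle both still contain a $P_4$ after any one vertex is removed. If (ii) fails for $Q$ and $t$, then $\one_Q+3\cdot\one_t$ is good, as shown in the overview.

For (iii) and (iv), let $t_3$ be a triple that witnesses a violation, and let $g=\one_Q+\one_{t_1}+\one_{t_2}+\one_{t_3}$. Its total weight is $13$, so it suffices to show that $g(S)\ge4$ for every solution $S$. Define $h_1,h_2$ as in Lemma~\ref{lem:link}. If $S$ meets $t_3$, then $g(S)\ge|S\cap Q|+h_1+h_2+1\ge4$. So assume that $S$ misses $t_3$. Then $S$ contains every vertex that completes $t_3$.

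In (iii) this gives $|S\cap t_1|\ge2=h_1+1$, and again $g(S)\ge4$. In (iv) it gives $P_1\subseteq S$ and $h_1=1$. Moreover $|S\cap Q|+h_2\ge3$, because either $h_2=1$ or $P_1\cup P_2\subseteq S$. Hence $g(S)\ge4$.
\end{proof}

Phase 1 is the procedure \textsf{Reduce} of Algorithm~\ref{alg:reduce}.

\begin{algorithm}[ht]
\caption{The reduction procedure of Phase 1.}\label{alg:reduce}
\begin{algorithmic}[1]
\Procedure{\textsf{Reduce}}{$G,w$}
\State $D\gets\emptyset$; $\tilde w\gets w$
\ForAll{good functions $g$ of $G$}
\If{the support $A$ of $g$ is disjoint from $D$}
\State $\lambda\gets\min_{v\in A}\tilde w(v)/g(v)$
\State $\tilde w\gets\tilde w-\lambda g$\label{line:subtract}
\State $D\gets D\cup\{v\in A:\tilde w(v)=0\}$
\EndIf
\EndFor
\State \textbf{return} $(D,\tilde w)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduce}
The procedure \textsf{Reduce} runs in polynomial time and returns $(D,\tilde w)$ such that
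\begin{itemize}
\item[(i)] $G-D$ is reduced, and
\item[(ii)] $\tilde w$ is nonnegative and vanishes on $D$, and $w=\tilde w+\sum_i\lambda_ig_i$ for some good functions $g_i$ and numbers $\lambda_i\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. There are $O(n^{13})$ candidates for $g$, and each is tested in constant time. Every execution of line~\ref{line:subtract} is followed by the addition of a new vertex to $D$, so there are at most $n$ executions. Each multiplies a common denominator of the weights by at most $13$, so all numbers have polynomial size. At the end $D$ meets the support of every good function, which gives (i). Statement (ii) holds after every iteration.
\end{proof}

We turn to the structure of reduced graphs. A set $X\subseteq V(G)$ is \emph{anchored} in $G$ if for every $y\in X$ there is a $P_4$ $yuu'u''$ such that $u,u',u''\notin X$ and both $u'$ and $u''$ are anticomplete to $X$. We call $u$ a \emph{parent} of $y$. Note that $u$ is then a parent of each of its neighbors in $X$, with the same $u'$ and $u''$. The definition gives two facts.
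\begin{itemize}
\item[(A1)] Every neighbor of $u$ in $X$ completes $\{u,u',u''\}$.
\item[(A2)] Every vertex of $X$ that is adjacent to $y$ but not to $u$ completes $\{y,u,u'\}$.
\end{itemize}
Lemma~\ref{lem:reduced}(i) gives a third when $G$ is reduced.
\begin{itemize}
\item[(A3)] If $abcd$ is a $P_4$ in $X$, then no parent has $\{b,c\}$ as its set of neighbors in this $P_4$.
\end{itemize}
Indeed, for such a parent $u$ the set $\{a,b,c,d,u,u'\}$ would induce a net. The next two lemmas show that an anchored set is simpler than the graph around it.

\begin{lemma}\label{lem:anchor1}
Let $G$ be a reduced graph without double links, and let $X$ be anchored in $G$. Then $G[X]$ is a cograph.
\end{lemma}

\begin{proof}
Suppose that $Q=abcd$ is a $P_4$ in $X$. By assumption it contains at most one pair of partners. Let $u$ be a parent of $b$, and let $R$ be the set of neighbors of $u$ in $Q$. By (A1) any two vertices of $R$ are partners, so $|R|\le2$. By (A3), $R\ne\{b,c\}$. If $R=\{b,d\}$, then $b,d$ are partners by (A1) and $a,c$ are partners by (A2), which is impossible. So either $R=\{a,b\}$ and $a,b$ are partners by (A1), or $R=\{b\}$ and $a,c$ are partners by (A2).

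Thus $a$ is a partner of $b$ or of $c$. By symmetry, $d$ is a partner of $c$ or of $b$. These are two different pairs, a contradiction.
\end{proof}

\begin{lemma}\label{lem:anchor2}
Let $G$ be a reduced graph, and let $X$ be anchored in $G$. Then $G[X]$ has no double link.
\end{lemma}

\begin{proof}
Suppose that $(Q,P_1,t_1,P_2,t_2)$ is a double link of $G[X]$, and let $P_1=\{v,v'\}$. By Lemma~\ref{lem:reduced}(iii), no two vertices of $t_1$ are partners in $G$. So by (A1), a parent of a vertex of $t_1$ has no other neighbor in $t_1$.

The triple $t_1$ is part of a $P_4$, so it induces either a path or an edge and an isolated vertex. If it induced a path, then (A2), applied to a parent of the middle vertex, would make the two ends partners. Hence $t_1=\{a,b,d\}$, where $ab$ is the only edge. Each of $v,v'$ is adjacent to $d$ and to exactly one of $a,b$. Let $u_a$ and $u_b$ be parents of $a$ and $b$. They are distinct, since each has only one neighbor in $t_1$.

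We claim that $u_a$ and $u_b$ are anticomplete to $P_1$. By symmetry it is enough to rule out an edge $u_bv$, so suppose that this edge exists. If $v$ is adjacent to $b$, then $u_b$ violates (A3) for the $P_4$ $abvd$. If $v$ is adjacent to $a$, we regard $u_b$ as a parent of $v$. Both $a$ and $d$ are adjacent to $v$ and not to $u_b$, so they are partners by (A2). Both cases are impossible, and the claim follows.

Suppose that $v$ and $v'$ have the same neighbor in $\{a,b\}$, say $b$. By (A2), the vertices $a$, $v$ and $v'$ all complete $\{b,u_b,u_b'\}$. This contradicts Lemma~\ref{lem:reduced}(iv).

We may therefore assume that $v$ is adjacent to $b$ and $v'$ is adjacent to $a$. Then $v$ and $v'$ are adjacent, since otherwise $a,b,v,d,v'$ is an induced five-cycle. The six vertices $a,b,v,v',u_a,u_b$ now contain the $P_4$'s
\[
u_b\,b\,v\,v',\qquad u_a\,a\,v'\,v,\qquad u_b\,b\,a\,v',\qquad u_a\,a\,b\,v .
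\]
The first two share only $v$ and $v'$, the third avoids $v$, and the fourth avoids $v'$. This contradicts Lemma~\ref{lem:reduced}(i).
\end{proof}

The following lemma splits a reduced graph around a pivot.

\begin{lemma}\label{lem:layers}
Let $G$ be a reduced graph that is not a cograph. In polynomial time one can find disjoint vertex sets $L_0,\dots,L_r$, called \emph{layers}, and a $P_4$ $Q\subseteq L_0$, called the \emph{pivot}, with the following properties.
\begin{itemize}
\item[(i)] $G[L_0]$ has a $2$-coloring, which is found as well.
\item[(ii)] Every vertex of $L_1$ completes one of the four triples contained in $Q$.
\item[(iii)] For $j\ge2$, the layer $L_j$ is the disjoint union of two sets $L_j^-$ and $L_j^+$. The vertices of $L_j^-$ are anticomplete to $Q$, and $L_j^-$ is anchored in $G$. The vertices of $L_j^+$ are complete to $Q$, and $L_j^+$ is anchored in $\overline G$.
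\item[(iv)] Every $P_4$ that meets a layer is contained in one layer or meets two consecutive layers.
\end{itemize}
\end{lemma}

\begin{proof}
We first observe that, for every $P_4$ $Q'$,
\begin{equation}\label{eq:nose}
\text{a vertex that is anticomplete (complete) to $Q'$ is anticomplete (complete) to $Z(Q')$.}
\end{equation}
Indeed, if $y$ is anticomplete to $Q'$ and adjacent to $z\in Z(Q')$, then $Q'\cup\{y,z\}$ induces a net. The other statement is the same statement for $\overline G$.

Choose $Q=abcd$ with $|Z(Q)|$ as small as possible. Then $Z(Q)$ induces a cograph. To see this, suppose that it contains a $P_4$ $Q'$. The vertices $b,c$ are complete to $Q'$, and $a,d$ are anticomplete to $Q'$. In particular none of them is in $Z(Q')$, and \eqref{eq:nose} gives $Z(Q')\subseteq Z(Q)\setminus Q'$. This contradicts the choice of $Q$.

Let $L_0=Q\cup Z(Q)$. For $j\ge0$ let $M_j=L_0\cup\dots\cup L_j$, and let $L_{j+1}$ be the set of vertices outside $M_j$ that are mixed on $M_j$. We stop at the first $r$ with $L_{r+1}=\emptyset$. Each set $M_j$ is connected in both $G$ and $\overline G$. This is because $Q$ has this property, and adding vertices that are mixed on a set preserves it.

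The sets $Z(Q)\cup\{a\}$ and $\{b,c,d\}$ induce cographs, which proves (i). By \eqref{eq:nose}, every vertex of $L_1$ is mixed on $Q$, so (ii) follows from Lemma~\ref{lem:basic}(ii).

For (iii), let $j\ge2$. No vertex of $L_j$ is mixed on $M_{j-2}$, as it would then belong to $L_{j-1}$. Let $L_j^-$ and $L_j^+$ consist of the vertices of $L_j$ that are, respectively, anticomplete and complete to $M_{j-2}$. A vertex $y\in L_j^-$ is mixed on $M_{j-1}$, so it has a neighbor $u\in L_{j-1}$. The vertex $u$ is mixed on the connected set $M_{j-2}$. Hence $M_{j-2}$ contains an edge $u'u''$ such that $u$ is adjacent to $u'$ and not to $u''$. Both $u'$ and $u''$ are anticomplete to $L_j^-$, so $L_j^-$ is anchored in $G$. The same argument in $\overline G$ applies to $L_j^+$.

For (iv), let $Q'$ be a $P_4$, let $j$ be the smallest index with $Q'\cap L_j\ne\emptyset$, and suppose that $Q'$ avoids $L_{j+1}$. Then no vertex of $Q'\setminus M_j$ is mixed on $M_j$, and Lemma~\ref{lem:basic}(i) applies. If $|Q'\cap M_j|=1$, then all four vertices of $Q$ complete $Q'\setminus M_j$, contrary to Lemma~\ref{lem:reduced}(ii). So $Q'\subseteq M_j$, and hence $Q'\subseteq L_j$.
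\end{proof}

\begin{corollary}\label{cor:parity}
In the setting of Lemma~\ref{lem:layers}, let $M=L_0\cup\dots\cup L_r$. From $k$-colorings of the layers and a $2k$-coloring of $G-M$ one obtains a $2k$-coloring of $G$.
\end{corollary}

\begin{proof}
Use the colors $1,\dots,k$ on the even layers and $k+1,\dots,2k$ on the odd layers, and keep the coloring of $G-M$. A monochromatic $P_4$ cannot meet two consecutive layers. By Lemma~\ref{lem:layers}(iv) it would lie in one layer or in $G-M$, and neither is possible.
\end{proof}

\begin{lemma}\label{lem:four}
A reduced graph without double links has a $4$-coloring, which can be found in polynomial time.
\end{lemma}

\begin{proof}
A cograph needs only one color. Otherwise we apply Lemma~\ref{lem:layers} and color $G-M$ recursively. By Corollary~\ref{cor:parity} it remains to find a $2$-coloring of each layer. For $L_0$ we already have one.

Split $L_1$ into four classes by assigning each vertex to one triple of $Q$ that it completes. Any two vertices of one class are partners. A $P_4$ in the union of two classes has three vertices in one class or two in each, so it contains two pairs of partners. Hence the union of any two classes induces a cograph, and $L_1$ has a $2$-coloring.

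For $j\ge2$, Lemma~\ref{lem:anchor1}, applied to $G$ and to $\overline G$, shows that $L_j^-$ and $L_j^+$ induce cographs.
\end{proof}

\begin{lemma}\label{lem:eight}
Every reduced graph has an $8$-coloring, which can be found in polynomial time.
\end{lemma}

\begin{proof}
As in the previous proof, it suffices to find a $4$-coloring of each layer, and we have one for $L_0$. Each of the four classes of $L_1$ induces a cograph by Lemma~\ref{lem:reduced}(ii).

Let $j\ge2$. By Lemma~\ref{lem:anchor2}, applied to $G$ and to $\overline G$, neither $G[L_j^-]$ nor $G[L_j^+]$ has a double link. So Lemma~\ref{lem:four} gives a $4$-coloring of each. We adjust these colorings so that they can share their colors. A \emph{block} is the vertex set of a connected component of $G[L_j^-]$ or of $\overline G[L_j^+]$. If a block induces a cograph, we recolor all of it, with color $1$ if it lies in $L_j^-$ and with color $2$ if it lies in $L_j^+$. The other blocks keep their colors. No $P_4$ inside a block is monochromatic.

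We claim that no vertex of $L_j$ is mixed on a block. By symmetry under complementation, it suffices to consider a block $B\subseteq L_j^-$. A vertex $y\in L_j$ that is mixed on $B$ must lie in $L_j^+$, and $B$ contains an edge $zz'$ with $y$ adjacent to $z$ and not to $z'$. Then $pyzz'$ is a $P_4$ for every vertex $p$ of the pivot $Q$. This contradicts Lemma~\ref{lem:reduced}(ii), and proves the claim.

Now let $Q'\subseteq L_j$ be a $P_4$ that is not contained in a block. By the claim and Lemma~\ref{lem:basic}(i), it has at most one vertex in each block. Thus $Q'\cap L_j^-$ is an independent set and $Q'\cap L_j^+$ is a clique. A $P_4$ is neither of these, so both intersections are nonempty. If a block $B$ meets $Q'$, then all vertices of $B$ complete $Q'\setminus B$, so $B$ induces a cograph by Lemma~\ref{lem:reduced}(ii). Therefore $Q'$ contains a vertex of color $1$ and a vertex of color $2$.
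\end{proof}

We can now describe Phase 2. Let $\lp(G,w)$ be the minimum of $w\cdot x$ over all $x:V(G)\to\mathbb{Q}_{\ge0}$ that satisfy
\begin{align}
x(Q)&\ge1&&\text{for every $P_4$ $Q$ of $G$,}\label{eq:lp1}\\
x(Q)+x(t_1)+x(t_2)&\ge3&&\text{for every double link $(Q,P_1,t_1,P_2,t_2)$ of $G$.}\label{eq:lp2}
\end{align}
This program has $O(|V(G)|^{10})$ constraints. By Lemma~\ref{lem:link}, the indicator function of every solution is feasible. The restriction of a feasible point to an induced subgraph is feasible for that subgraph.

\begin{lemma}\label{lem:round}
Given a reduced graph $G$ and a weight function $w$, one can find in polynomial time a solution of weight at most $\frac{13}{4}\,\lp(G,w)$.
\end{lemma}

\begin{proof}
We use induction on the size of $V=V(G)$, the empty graph being trivial. If a vertex lies in no $P_4$, we discard it and recurse. Otherwise let $x$ be an optimal point of the program. If $x(v)\ge4/13$ for some $v$, we add $v$ to the solution obtained for $G-v$. This is within the bound, because $\lp(G-v,w)\le\lp(G,w)-w(v)x(v)$.

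Assume now that $x(v)<4/13$ for all $v$. Every vertex lies in a $P_4$, so \eqref{eq:lp1} gives $x(v)>1/13$ for all $v$. We construct three sets that induce cographs.

Let $U=\{v:x(v)<3/10\}$. The left side of \eqref{eq:lp2} has ten terms, so $G[U]$ has no double link. Lemma~\ref{lem:four} gives a $4$-coloring of $G[U]$. Define
\[
x'(v)=\max\Bigl\{0,\ \frac{10x(v)-1}{6}\Bigr\}\qquad(v\in U).
\]
For every $P_4$ $Q\subseteq U$ we have $x'(Q)\ge(10x(Q)-4)/6\ge1$, so $x'$ is a fractional solution of $G[U]$. Apply Lemma~\ref{lem:kriv} to $G[U]$, and let $R_1\subseteq U$ be the set of vertices that it does not delete. Then
\[
w(R_1)\ \ge\ \sum_{v\in U}w(v)\bigl(1-3x'(v)\bigr)\ =\ \sum_{v\in U}w(v)\min\Bigl\{1,\ \frac32-5x(v)\Bigr\}.
\]
Let $R_2$ be the heaviest class of the $8$-coloring of $G$ given by Lemma~\ref{lem:eight}, so that $w(R_2)\ge w(V)/8$. Finally, let $R_3=\{v:x(v)<1/4\}$, which contains no $P_4$ by \eqref{eq:lp1}.

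Let $R$ be the heaviest of these three sets. Then
\[
w(R)\ \ge\ \frac{13}{20}\,w(R_1)+\frac{4}{20}\,w(R_2)+\frac{3}{20}\,w(R_3)\ \ge\ \sum_{v\in V}w(v)f(v),
\]
where
\[
f(v)=\begin{cases}
\frac1{40}&\text{if }x(v)\ge\frac3{10},\\[3pt]
\frac{13}{20}\bigl(\frac32-5x(v)\bigr)+\frac1{40}&\text{if }\frac1{10}\le x(v)<\frac3{10},\\[3pt]
\frac{13}{20}+\frac1{40}+\frac3{20}&\text{if }x(v)<\frac1{10}.
\end{cases}
\]
In each case $f(v)\ge1-\frac{13}{4}x(v)$. In the first, this holds because $1-\frac{13}{4}\cdot\frac3{10}=\frac1{40}$. In the second, it holds with equality. In the third, $f(v)=\frac{33}{40}$, while $x(v)>\frac1{13}$ gives $1-\frac{13}{4}x(v)<\frac34$. Hence the solution $V\setminus R$ has weight at most $\frac{13}{4}\,w\cdot x$.
\end{proof}

It remains to put the two phases together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm computes $(D,\tilde w)=\textsf{Reduce}(G,w)$, applies Lemma~\ref{lem:round} to $(G-D,\tilde w)$ to obtain a solution $S'$ of $G-D$, and returns $S=D\cup S'$. It runs in polynomial time, and $G-S$ is a cograph.

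Let $S^\star$ be an optimal solution of $(G,w)$, and put $x=\one_{S^\star}$. Write $w=\tilde w+\sum_i\lambda_ig_i$ as in Lemma~\ref{lem:reduce}. Each $g_i$ is good, so
\begin{equation}\label{eq:final1}
g_i(S)\le g_i(V(G))\le\tfrac{13}{4}\,\opt(G,g_i)\le\tfrac{13}{4}\,g_i\cdot x .
\end{equation}
The function $\tilde w$ vanishes on $D$, and the restriction of $x$ to $G-D$ satisfies \eqref{eq:lp1} and \eqref{eq:lp2}. Therefore
\begin{equation}\label{eq:final2}
\tilde w(S)=\tilde w(S')\le\tfrac{13}{4}\,\lp(G-D,\tilde w)\le\tfrac{13}{4}\,\tilde w\cdot x .
\end{equation}
Multiplying \eqref{eq:final1} by $\lambda_i$, summing over $i$ and adding \eqref{eq:final2} gives $w(S)\le\frac{13}{4}\,w\cdot x=\frac{13}{4}\,w(S^\star)$.
\end{proof}

\subsection{A linear program with integrality gap at most $13/4$}

The standard relaxation, which has only the constraints \eqref{eq:lp1}, cannot certify a ratio below $4$. There are $n$-vertex graphs whose cliques and independent sets all have size $O(\log n)$. Cographs are perfect, so a cograph on $k$ vertices has a clique or an independent set of size at least $\sqrt k$. Hence every solution of such a graph has $n-O(\log^2n)$ vertices, while the constant function $1/4$ is a fractional solution. Constraints on at most $13$ vertices remove this obstacle.

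\begin{theorem}\label{thm:lp}
Consider the linear program that minimizes $w\cdot x$ over all $x\ge0$ with $g\cdot x\ge\opt(G,g)$ for every $g:V(G)\to\mathbb{Z}_{\ge0}$ of total weight at most $13$. It is a relaxation of \cvd{} of polynomial size, and the solution returned by our algorithm weighs at most $13/4$ times its optimal value.
\end{theorem}

\begin{proof}
The indicator function of any solution is feasible. Now let $x$ be any feasible point. It satisfies \eqref{eq:lp1}, and it satisfies \eqref{eq:lp2} by Lemma~\ref{lem:link}. It also satisfies $g\cdot x\ge\opt(G,g)$ for every good $g$. These are the only properties of $x$ used in \eqref{eq:final1} and \eqref{eq:final2}, so $w(S)\le\frac{13}{4}\,w\cdot x$.
\end{proof}

\section{Conclusions}

We have shown that \cvd{} can be approximated within $13/4$, and so is easier to approximate than general \textsc{$4$-Hitting Set} if the UGC holds. A gap to the lower bound of $2$ remains, and several questions are open.
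\begin{enumerate}
\item Is there a $3$-approximation? A pivot known to lie outside an optimal solution can be cleared of obstructions at ratio $3$. Our extra $1/4$ is the price of replacing that knowledge by the weight function $\one_Q+3\cdot\one_t$. Any improvement along our lines has to handle triples that are completed by all vertices of a $P_4$, which the proof of Lemma~\ref{lem:layers} excludes.
\item Is there a $2$-approximation? On graphs of girth at least five every four-vertex path is induced. So such an algorithm would improve, on these graphs, the $3$-approximation of Camby et al.~\cite{CCCFJ14}.
\item How fast can the algorithm be made? We enumerate $O(n^{13})$ weight functions and repeatedly solve large linear programs, and we have made no effort to avoid either.
\end{enumerate}
Finally, the charging argument is not specific to paths. If all vertices of one induced copy of an $h$-vertex graph $H$ extend the same set of $h-1$ vertices to further copies, then it gives a local ratio step with factor $h-1+1/h$. It would be interesting to know for which other graphs $H$ the instances that survive such steps can be partitioned into few $H$-free sets. The claw is a natural next case.

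\begin{thebibliography}{99}

\bibitem{ADFH23}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh.
A tight approximation algorithm for the cluster vertex deletion problem.
\emph{Mathematical Programming} 197, 2023.

\bibitem{BM86}
H.-J. Bandelt and H.~M. Mulder.
Distance-hereditary graphs.
\emph{Journal of Combinatorial Theory, Series B} 41, 1986.

\bibitem{BE85}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Annals of Discrete Mathematics} 25, 1985.

\bibitem{BEHKM21}
N.~Br\"ustle, T.~Elbaz, H.~Hatami, O.~Kocer, and B.~Ma.
Approximation algorithms for hitting subgraphs.
In \emph{Proceedings of IWOCA}, 2021.

\bibitem{CCCFJ14}
E.~Camby, J.~Cardinal, M.~Chapelle, S.~Fiorini, and G.~Joret.
A primal-dual 3-approximation algorithm for hitting 4-vertex paths.
In \emph{9th International Colloquium on Graph Theory and Combinatorics}, 2014.

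\bibitem{Chv87}
V.~Chv\'atal.
On the $P_4$-structure of perfect graphs III. Partner decompositions.
\emph{Journal of Combinatorial Theory, Series B} 43, 1987.

\bibitem{CLS81}
D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham.
Complement reducible graphs.
\emph{Discrete Applied Mathematics} 3, 1981.

\bibitem{FJS20}
S.~Fiorini, G.~Joret, and O.~Schaudt.
Improved approximation algorithms for hitting 3-vertex paths.
\emph{Mathematical Programming} 182, 2020. arXiv:1808.10370.

\bibitem{GL17}
V.~Guruswami and E.~Lee.
Inapproximability of $H$-transversal/packing.
\emph{SIAM Journal on Discrete Mathematics} 31, 2017.

\bibitem{JO95}
B.~Jamison and S.~Olariu.
$P$-components and the homogeneous decomposition of graphs.
\emph{SIAM Journal on Discrete Mathematics} 8, 1995.

\bibitem{JV24}
B.~M.~P. Jansen and R.~F.~A. Verhaegh.
Search-space reduction via essential vertices revisited: Vertex multicut and cograph deletion.
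arXiv:2404.09769, 2024.

\bibitem{KR08}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{Journal of Computer and System Sciences} 74, 2008.

\bibitem{Kri97}
M.~Krivelevich.
Approximate set covering in uniform hypergraphs.
\emph{Journal of Algorithms} 25, 1997.

\bibitem{LY80}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{Journal of Computer and System Sciences} 20, 1980.

\bibitem{LMMPPS}
D.~Lokshtanov, P.~Misra, J.~Mukherjee, F.~Panolan, G.~Philip, and S.~Saurabh.
A 2-approximation algorithm for feedback vertex set in tournaments.
arXiv preprint, 2018. Conference version in \emph{Proceedings of SODA}, 2020.

\bibitem{LMPPS20}
D.~Lokshtanov, P.~Misra, F.~Panolan, G.~Philip, and S.~Saurabh.
A $(2+\varepsilon)$-factor approximation algorithm for split vertex deletion.
In \emph{Proceedings of ICALP}, 2020.

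\bibitem{NG10}
J.~Nastos and Y.~Gao.
Bounded search tree algorithms for parameterized cograph deletion: Efficient branching rules by exploiting structures of special graph classes.
arXiv:1006.3020, 2010.

\bibitem{OAI26}
OpenAI.
The factor-two hardness threshold for vertex cover.
Preprint, \texttt{github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
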